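\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{Def*}{Definition}
\newtheorem{Rem}[Thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ka}{\kappa}
\newcommand{\ga}{\gamma}
\newcommand{\va}{\varphi}
\newcommand{\weakto}{\rightharpoonup}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\inte}{int}

\begin{document}

\title{Semiclassical states for critical nonlinear Dirac equations: the sharp range}
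\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the nonlinear Dirac equation
\[
 -i\eps\,\alpha\cdot\nabla u+a\beta u+V(x)u=f(|u|)u,\qquad x\in\R^3,
\]
with $|V|_\infty<a$. The model nonlinearity is $f(s)=\ka s+\lambda s^{p-2}$ with $2<p<3$, which is critical when $\ka>0$. For small $\eps$ we construct solutions with a ground state profile that concentrate at any prescribed $C^1$-stable isolated critical point $x_0$ of $V$, and at more general critical sets. If $\lambda>0$, no bound on $\ka$ is needed. This answers a question of Bartsch and Xu. In the purely critical case $\lambda=0$ we prove that such solutions exist if and only if $V(x_0)<a/2$.

\medskip\noindent\textbf{Keywords.} Dirac equation, semiclassical states, critical exponent, stable critical point.
\end{abstract}

\section{Introduction}

The semiclassical analysis of the nonlinear Schr\"odinger equation
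\[
 -\eps^2\Delta u+V(x)u=g(u),\qquad u\in H^1(\R^N),
\]
goes back to Floer and Weinstein \cite{FW}. It has led to the principle that a spike can be placed at any topologically nontrivial critical point of $V$; see \cite{Li,dPF,DPR,BT,Zh} for precise versions.

Here we study the same question for the nonlinear Dirac equation
\[
 -i\hbar\partial_t\psi=ic\hbar\,\alpha\cdot\nabla\psi-mc^2\beta\psi-M(x)\psi+f(|\psi|)\psi,\qquad \psi:\R\times\R^3\to\C^4 .
\]
As usual $\alpha\cdot\nabla=\sum_{k=1}^3\alpha_k\partial_k$ and
\[
 \beta=\begin{pmatrix}I&0\\0&-I\end{pmatrix},\qquad
 \alpha_k=\begin{pmatrix}0&\sigma_k\\ \sigma_k&0\end{pmatrix},
\]
where $\sigma_1,\sigma_2,\sigma_3$ are the Pauli matrices. After renaming the constants, standing waves correspond to solutions of
\begin{equation}\label{nd}
 -i\eps\,\alpha\cdot\nabla u+a\beta u+V(x)u=f(|u|)u,\qquad u\in H^1(\R^3,\C^4).
\end{equation}
The energy functional of \eqref{nd} is strongly indefinite, and linear growth of $f$ is critical for it. The model nonlinearity is
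\begin{equation}\label{model}
 f(s)=\ka s+\lambda s^{p-2},\qquad \ka,\lambda\ge0,\quad \ka+\lambda>0,\quad 2<p<3 .
\end{equation}

Let us review what is known. The study of concentration for Dirac equations began with Ding \cite{Ding}. For subcritical $f$, solutions concentrating at global minima of $V$ were found in \cite{DLR}, and at local minima in \cite{DX,WZ}. Critical growth and global minima were treated by Ding and Ruf \cite{DR}. Chen and Gou \cite{CG} obtained many solutions for $f(s)=s+s^{p-2}$ without a smallness condition, and they allow $|V|$ to approach $a$ at infinity. Their solutions are located in a potential well, and they need $p>5/2$.

The result closest to ours is due to Bartsch and Xu \cite{BX}. It gives concentration at isolated local extrema of $V$, and at isolated critical points where $V$ has a strict maximum along a subspace and a strict minimum along the orthogonal complement. It requires $\lambda>0$ and $\ka<\bar\ka(V,\lambda,p)$, where $\bar\ka\to0$ as $|V|_\infty\to a$. Whether this bound on $\ka$ can be dropped is posed as an open problem in \cite[Remark~2.2]{BX}.

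We show that it can, and we determine the exact range in which the conclusion of \cite{BX} holds for \eqref{model}: a spike with ground state profile exists at $x_0$ if and only if
\[
 \lambda>0\qquad\text{or}\qquad V(x_0)<a/2 .
\]
Here $x_0$ may be any isolated critical point that persists under $C^1$-small perturbations of $V$. Critical sets are allowed as well. We need neither differentiability of $f$ nor a condition of Ambrosetti--Rabinowitz type, and $V$ is only measurable away from $x_0$.

The number $a/2$ comes from the limit equation
\begin{equation}\label{limit}
 -i\alpha\cdot\nabla u+a\beta u+\nu u=f(|u|)u,\qquad |\nu|<a .
\end{equation}
For existence we follow the strategy of Brezis and Nirenberg \cite{BN}, which has been applied to Dirac operators on closed manifolds in \cite{Is,BX2} and in the plane in \cite{Bo}. The compactness threshold is given by the Hijazi-type inequality of Frank and Loss \cite{FL1,FL2}. For nonexistence we combine this inequality with the sharp scalar Sobolev inequality, applied to the upper half of the spinor. No symmetry of the solution is assumed.

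The spikes are constructed by a deformation near the set of ground states, without truncating $f$. The idea of controlling the multiplier of a barycenter constraint by a translation identity appears in \cite{DPR,BX}. Deformations that move the barycenter along a pseudo-gradient of $V$ were used for scalar equations in \cite{BT,CT}. We combine these two ideas with Wa\.zewski's exit time argument.

Section~\ref{sec:main} contains the statements and Section~\ref{sec:prelim} the variational tools. Existence and nonexistence of ground states of \eqref{limit} are proved in Section~\ref{sec:limit}. In Section~\ref{sec:local} we establish compactness near the ground states, and in Section~\ref{sec:def} we carry out the deformation. It relies on Proposition~\ref{key}, which is proved in Section~\ref{sec:key}. Section~\ref{sec:profile} completes the proof of the main theorem. The Appendix deals with the topological hypothesis on $V$.

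\section{The main result}\label{sec:main}

We fix $a>0$ and write $|\cdot|_q$ for the $L^q$-norm. Our condition on the concentration set says that a neighborhood of it cannot be pushed below its level. It is a local relative of the notion of essential value in \cite{DL}.

\begin{Def*}
Let $V$ be continuous near a compact set $K\ne\emptyset$, with $V=\nu_0$ on $K$. We call $K$ \emph{inessential} if every neighborhood $O$ of $K$ contains a compact neighborhood $A$ of $K$ with the following property.
\begin{itemize}
\item[$(D)$] For every compact $A_0\subset A\cap\{V<\nu_0\}$ there is a homotopy $h_s:A\to O$, $0\le s\le1$, such that $h_0=\mathrm{id}$, $h_s|_{A_0}=\mathrm{id}$ for all $s$, and $V<\nu_0$ on $h_1(A)$.
\end{itemize}
Otherwise $K$ is \emph{essential}.
\end{Def*}

Property $(D)$ is preserved when $A$ is made smaller or $O$ larger. Our hypotheses are as follows.
\begin{itemize}
\item[$(V0)$] $V\in L^\infty(\R^3,\R)$ and $|V|_\infty<a$.
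\item[$(V1)$] $V$ is $C^1$ in an open set $\Omega$, and for some $\nu_0$ the set
\[
 K=\{x\in\Omega:\ V(x)=\nu_0,\ \nabla V(x)=0\}
\]
is nonempty, compact and essential. Every interval $(\nu_0-\eta,\nu_0)$ contains a regular value of $V|_\Omega$.
\item[$(f1)$] $f\in C[0,\infty)$ is strictly increasing and unbounded, and $f(0)=0$.
\item[$(f2)$] $f(s)/s\to\ka\in[0,\infty)$ as $s\to\infty$.
\item[$(f3)$] $\liminf_{s\to\infty}\big(f(s)-\ka s\big)>\nu_0-a/2$.
\end{itemize}
The condition on regular values holds if $\Omega\setminus K$ contains no critical point, if $V\ge\nu_0$ in $\Omega$, or, by Sard's theorem, if $V\in C^3(\Omega)$. When $\ka=0$, $(f3)$ follows from $(f1)$.

By a \emph{ground state} of \eqref{limit} we mean a solution whose energy equals the Nehari--Pankov level $\ga(\nu)$ defined in \eqref{gamma}. It has least energy among all nontrivial solutions.

\begin{Thm}\label{main}
Assume $(V0)$, $(V1)$ and $(f1)$--$(f3)$. For all small $\eps>0$, equation \eqref{nd} has a solution $u_\eps$ with the following properties.
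\begin{itemize}
\item[$(i)$] $|u_\eps|$ attains its maximum at a point $x_\eps$ with $\dist(x_\eps,K)\to0$ as $\eps\to0$, and
\[
 |u_\eps(x)|\le C\exp\Big(-\frac c\eps|x-x_\eps|\Big)
\]
for constants $C,c>0$ that do not depend on $\eps$.
\item[$(ii)$] Every sequence $\eps\to0$ has a subsequence along which $u_\eps(x_\eps+\eps\,\cdot)$ converges, uniformly and in $H^{1/2}$, to a ground state of \eqref{limit} with $\nu=\nu_0$.
\end{itemize}
\end{Thm}

The constant in $(f3)$ is optimal.

\begin{Thm}\label{sharp}
Assume $(f1)$, $(f2)$ and $|\nu|<a$. If $f(s)-\ka s\le\nu-a/2$ for all $s\ge0$, then $\ga(\nu)=9\pi^2/(8\ka^2)$ and \eqref{limit} has no ground state.
\end{Thm}

Thus $(f3)$ is necessary and sufficient whenever $f(s)-\ka s$ is nondecreasing. In particular:

\begin{Cor}
Assume $(V0)$, $(V1)$, and let $f$ be given by \eqref{model}. The conclusion of Theorem~\ref{main} holds if and only if $\lambda>0$ or $\nu_0<a/2$.
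\end{Cor}

An isolated critical point $x_0$ of $V$ is called \emph{stable} if, for every small ball $B$ around $x_0$, all functions sufficiently close to $V$ in $C^1(\overline B)$ have a critical point in $B$; compare \cite{Li}. This is the case if $\nabla V$ has nonzero local degree at $x_0$. The next proposition is proved in the Appendix.

\begin{Prop}\label{examples}
Let $V\in C^1(\Omega)$, and let the set $K$ defined in $(V1)$ be nonempty and compact. Then $K$ is essential in each of the following cases.
\begin{itemize}
\item[a)] $V\ge\nu_0$ in $\Omega$, or $V<\nu_0$ in $\Omega\setminus K$.
\item[b)] $K=\{0\}$, and for some subspace $X\subset\R^3$ the point $0$ is a strict local maximum of $V|_X$ and a local minimum of $V|_{X^\perp}$.
\item[c)] There are a smooth open set $O$ with $K\subset O\Subset\Omega$ and compact sets $B_0\subset B\subset\overline O$ such that $\nabla V$ has a nonzero tangential component on $\partial O\cap\{V=\nu_0\}$ and
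\[
 \max_{B_0}V<\nu_0=\inf_\va\max_BV\circ\va .
\]
The infimum is taken over all continuous $\va:B\to\overline O$ with $\va|_{B_0}=\mathrm{id}$.
\item[d)] $K$ consists of one stable isolated critical point.
\end{itemize}
\end{Prop}

\begin{Rem}
a) Theorem~\ref{main} contains \cite[Theorem~2.1]{BX}, with $\bar\ka$ replaced by $\infty$. As in the proof given there, an isolated extremum is understood to be an isolated critical point, and profiles converge along subsequences. Case c) above is the linking condition of \cite{dPF}. The monkey saddle $x_1^3-3x_1x_2^2+x_3^2$ is covered by d), but not by \cite{BX}.

b) If an isolated critical point is inessential, we show in the Appendix that an arbitrarily $C^1$-small perturbation of $V$ has no critical point nearby. By Proposition~\ref{key} the perturbed equation has no spike there. In this sense the class of isolated critical points in Theorem~\ref{main} is as large as possible.

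c) For $f(s)=s$, ground states of \eqref{limit} correspond to optimizers of the Keller problem for the Dirac operator with potentials in $L^3(\R^3)$. This endpoint exponent is included in the existence statement of \cite[Theorem~1.1]{DGPV}. Theorem~\ref{sharp} shows that, for this exponent, the statement has to be restricted to eigenvalues $-\nu>-a/2$.

d) Theorem~\ref{sharp} does not exclude solutions of \eqref{limit} with energy above $\ga(\nu)$. We also do not know whether the condition on regular values in $(V1)$ can be omitted.
\end{Rem}

\section{Preliminaries}\label{sec:prelim}

From now on $(f1)$ and $(f2)$ are assumed. We write $(\cdot,\cdot)_2$ for the real part of the $L^2$-product and for the dual pairings that extend it. Put $D=-i\alpha\cdot\nabla$ and $D_a=D+a\beta$, so that $D_a^2=-\Delta+a^2$. The space $E=H^{1/2}(\R^3,\C^4)$ carries the inner product $\langle u,v\rangle=(|D_a|^{1/2}u,|D_a|^{1/2}v)_2$, whose norm satisfies $\|u\|^2\ge a|u|_2^2$. It embeds into $L^q$ for $2\le q\le3$, and compactly into $L^q_{loc}$ for $q<3$.

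Let $E=E^+\oplus E^-$, $u=u^++u^-$, be the splitting given by the sign of $D_a$. The projections commute with translations and derivatives. By Mikhlin's theorem they are bounded in $L^q$, and $D_a:W^{1,q}\to L^q$ is an isomorphism, for $1<q<\infty$.

A bounded sequence $(u_n)$ in $E$ is \emph{vanishing} if $u_n(\cdot+x_n)\weakto0$ for every sequence $(x_n)$ in $\R^3$. By Lions' lemma \cite{Lions} it then tends to $0$ in $L^q$ for $2<q<3$.

Fix $a_0<a$ so that all potentials under consideration belong to
\[
 \cW=\{W\in L^\infty(\R^3,\R):|W|_\infty\le a_0\}.
\]
We give $\cW$ the metric $d(W,W')=\frac1{8\pi}\int|W-W'|e^{-|x|}\,dx$. If $W_n\to W$ in $\cW$, then $W_nu\to Wu$ in $L^2$ for each $u\in L^2$. With $F(s)=\int_0^sf(t)t\,dt$ we set
\[
 Q_W(u,v)=((D_a+W)u,v)_2,\quad Q_W(u)=Q_W(u,u),\quad \Phi_W(u)=\frac12Q_W(u)-\int F(|u|).
\]
Then $\Phi_W\in C^1(E)$. Writing $\tilde u=u^+-u^-$ and $c_0=1-a_0/a$, we have
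\begin{equation}\label{coerc}
 Q_W(u,\tilde u)\ge c_0\|u\|^2,\qquad Q_W(u)\le C\|u^+\|^2-\frac{c_0}2\|u^-\|^2 .
\end{equation}
In particular $\pm Q_W(u)\ge c_0\|u\|^2$ on $E^\pm$. Moreover $F(s)/s^2\to\infty$ as $s\to\infty$, and for each $\tau>0$ there is $C_\tau$ with
\begin{equation}\label{growth}
 f(s)s\le\tau s+C_\tau s^2,\qquad |f(s)s-\ka s^2|\le\tau(s+s^2)+C_\tau s^{3/2}.
\end{equation}

The first lemma shows that critical growth does no harm when the weakly convergent remainder is small.

\begin{Lem}\label{small}
There is $\rho>0$ such that the following holds whenever $W_n\to W$ in $\cW$, $u\in E$, $r_n\weakto0$ in $E$ and $\|r_n\|\le\rho$.
\begin{itemize}
\item[a)] $\Phi_{W_n}'(u+r_n)[\tilde r_n]\ge\frac{c_0}2\|r_n\|^2+o(1)$.
\item[b)] If $r_n\in E^+$, then $\Phi_{W_n}(u+r_n)\ge\Phi_W(u)+\frac{c_0}4\|r_n\|^2+o(1)$.
\end{itemize}
\end{Lem}

\begin{proof}
We may assume that $r_n\to0$ a.e. We have $Q_{W_n}(u,\tilde r_n)\to0$, and $|\tilde r_n|\weakto0$ in $L^2$ and in $L^3$. Hence \eqref{growth} gives
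\[
 \int f(|u+r_n|)|u+r_n||\tilde r_n|\le\int\big(\tau|r_n|+2C_\tau|r_n|^2\big)|\tilde r_n|+o(1).
\]
Put $P(z)=2\tau|z|^2+4C_\tau|z|^3$. Fatou's lemma, applied to $P(u)+P(r_n)-F(|u+r_n|)\ge0$, gives
\[
 \int F(|u+r_n|)\le\int F(|u|)+\int P(r_n)+o(1).
\]
Both assertions follow from \eqref{coerc} if we choose first $\tau$ and then $\rho$ small.
\end{proof}

Next we need the reduction of Szulkin and Weth \cite{SW}, together with its continuous dependence on $W$. For $v\in E^+\setminus\{0\}$ let $E(v)=\{tv+w:t\ge0,\ w\in E^-\}$.

\begin{Thm}\label{red}
\begin{itemize}
\item[a)] $\Phi_W$ has a unique maximum point $\fm_W(v)\in t_W(v)v+E^-$ on $E(v)$. It is the only $u\in E(v)\setminus E^-$ with $\Phi_W'(u)=0$ on $\R v\oplus E^-$. Both $\Psi_W(v):=\Phi_W(\fm_W(v))$ and $\|\fm_W(v)^+\|$ are bounded below by a positive constant.
\item[b)] $\fm_W(v)$ and $\Psi_W(v)$ are continuous in $(W,v)\in\cW\times(E^+\setminus\{0\})$.
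\item[c)] $\Psi_W$ is $C^1$ and homogeneous of degree $0$, and $\Psi_W'(v)=t_W(v)\,\Phi_W'(\fm_W(v))|_{E^+}$.
\end{itemize}
\end{Thm}

\begin{proof}
By \eqref{coerc} and \eqref{growth}, $\Phi_W\ge c>0$ on a small sphere in $E^+$, and $\Phi_W(u)\le C\|u^+\|^2$. This gives the lower bounds in a).

Let $W_n\to W$, $v_n\to v\neq0$, and let $u_n\in E(v_n)$ satisfy $\Phi_{W_n}(u_n)\ge0$. Suppose that $\|u_n\|\to\infty$. By \eqref{coerc}, $\|u_n^+\|\ge c\|u_n\|$, so $u_n/\|u_n\|$ has a nonzero weak limit point. Fatou's lemma gives $\|u_n\|^{-2}\int F(|u_n|)\to\infty$ along a subsequence, which contradicts $\Phi_{W_n}(u_n)\ge0$. Hence, along a subsequence, $u_n\weakto u\in E(v)$ and $u_n^+\to u^+$. By Fatou's lemma and the negativity of $Q_{W_n}$ on $E^-$,
\begin{equation}\label{usc}
 \Phi_{W_n}(u_n)\le\Phi_W(u)-\frac{c_0}2\|u_n-u\|^2+o(1).
\end{equation}
With $W_n=W$ and $v_n=v$ this shows that the maximum is attained.

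Let $u\in E(v)\setminus E^-$ with $\Phi_W'(u)=0$ on $\R v\oplus E^-$. By $(f1)$ we have $F(s')-F(s)\ge\frac12f(s)(s'^2-s^2)$, with equality only for $s'=s$. The symmetric form $q(z,z')=Q_W(z,z')-(f(|u|)z,z')_2$ satisfies $q(u,\cdot)=0$ on $\R u\oplus E^-$. Therefore, for $t\ge0$ and $w\in E^-$,
\[
 \Phi_W(tu+w)-\Phi_W(u)\le\frac12q(w,w)\le-\frac{c_0}2\|w\|^2 .
\]
The first inequality is strict if $w=0$ and $t\ne1$. This proves a).

For b) take $u_n=\fm_{W_n}(v_n)$ and write $\fm_W(v)=tv+w$. Then $\Phi_{W_n}(u_n)\ge\Phi_{W_n}(tv_n+w)\to\Psi_W(v)$, so \eqref{usc} forces $u_n\to u=\fm_W(v)$. Finally, if $\fm_W(v')=t'v'+w'$, then
\[
 \Phi_W(tv'+w)-\Phi_W(tv+w)\le\Psi_W(v')-\Psi_W(v)\le\Phi_W(t'v'+w')-\Phi_W(t'v+w').
\]
Now c) follows from b) and the mean value theorem.
\end{proof}

Let $\cS$ be the unit sphere of $E^+$. Since $\Phi_W'(u)[u]<0$ on $E^-\setminus\{0\}$, the nontrivial critical points of $\Phi_W$ are exactly the points $\fm_W(v)$ with $v\in\cS$ and $\Psi_W'(v)=0$. For a constant potential $\nu$ we define
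\begin{equation}\label{gamma}
 \ga(\nu)=\inf_{\cS}\Psi_\nu=\inf_{v\in\cS}\max_{E(v)}\Phi_\nu>0 .
\end{equation}

\begin{Lem}\label{reg}
Let $W_n\in\cW$, $u_n\to u$ in $E$, and $D_au_n+W_nu_n=f(|u_n|)u_n+g_n$.
\begin{itemize}
\item[a)] If $(g_n)$ is bounded in $L^2$, then $(u_n)$ is bounded in $H^1$.
\item[b)] If $g_n=0$ and $0<c<a-a_0$, then the $u_n$ are continuous, $u_n\to u$ uniformly, and $|u_n(x)|\le Ce^{-c|x|}$ with $C$ independent of $n$.
\end{itemize}
\end{Lem}

\begin{proof}
a) Since $(u_n)$ converges in $L^3$, the functions $T_n=f(|u_n|)\one_{\{|u_n|>M\}}$ are uniformly small in $L^3$ for large $M$. By the Sobolev inequalities, $D_a-T_n$ is then invertible both from $E$ to $E^*$ and from $H^1$ to $L^2$, with uniform bounds. As $(D_a-T_n)u_n$ is bounded in $L^2$, the claim follows.

b) By a), $(u_n)$ is bounded in $L^2\cap L^6$. The equation bounds it in $W^{1,3}$, hence in $L^q$, and then in $W^{1,q}$, for all $q\in[2,\infty)$. By interpolation $u_n\to u$ in $C_0(\R^3)$. So $f(|u_n|)\le\frac12(a-a_0-c)$ outside a fixed ball. The function $z=e^{c\min\{|x|,L\}}u_n$ satisfies
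\[
 |D_az|\le\big(c+a_0+f(|u_n|)\big)|z| .
\]
Since $a|z|_2\le|D_az|_2$, this bounds $|z|_2$ independently of $n$ and $L$. The same inequality then bounds $z$ in $H^1\subset L^6$ and in $W^{1,6}\subset L^\infty$. Let $L\to\infty$.
\end{proof}

We shall use a differentiable variant of the barycenter of \cite{CP}.

\begin{Lem}\label{bary}
There is a $C^1$-map $b:L^2\setminus\{0\}\to\R^3$ with $b(sv)=b(v)$ for $s>0$ and $b(v(\cdot-x))=b(v)+x$. In particular
\begin{equation}\label{bder}
 b'(v)[\partial_jv]=-e_j\qquad\text{for }v\in H^1\setminus\{0\}.
\end{equation}
Each compact subset of $L^2\setminus\{0\}$ has a neighborhood on which $|b'(v)[\va]|\le C|\va|_{L^2(B(0,R))}$ for some $C,R>0$.
\end{Lem}

\begin{proof}
Put $\mu_v(x)=\int_{B(x,1)}|v|^2$. Then $v\mapsto\mu_v$ is a continuous quadratic map from $L^2$ to $C_0(\R^3)$. For $v\ne0$ there is a unique $t(v)>0$ with $\int(t(v)\mu_v-1)_+^2\,dx=1$. Define
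\[
 b(v)=\int x\,\big(t(v)\mu_v(x)-1\big)_+^2\,dx .
\]
Locally in $(t,v)$ the function $(t\mu_v-1)_+$ is supported in a fixed ball $B(0,R-1)$. So $t(v)$ and $b(v)$ are $C^1$ by the implicit function theorem, and their derivatives in the direction $\va$ involve only $\va|_{B(0,R)}$. The invariance properties are clear.
\end{proof}

\section{The limit problem}\label{sec:limit}

Let $S=\frac34(2\pi^2)^{2/3}$ be the best constant in the inequality $S|u|_6^2\le|\nabla u|_2^2$, and put
\[
 \Sigma=\sqrt{3S},\qquad \ga_*=\frac{\Sigma^3}{6\ka^2}=\frac{9\pi^2}{8\ka^2},
\]
with $\ga_*=\infty$ if $\ka=0$. We use the following theorem of Frank and Loss \cite{FL1}, which is restated in \cite[Section~1]{FL2}. \emph{If $T\in L^3(\R^3,\R)$ and $-i\sigma\cdot\nabla\psi=T\psi$ has a solution $0\ne\psi\in L^3(\R^3,\C^2)$, then $|T|_3\ge\Sigma$.} The same holds for $D\psi=T\psi$ with $\psi=(\phi,\chi)\in L^3(\R^3,\C^4)$, because then $-i\sigma\cdot\nabla(\phi\pm\chi)=\pm T(\phi\pm\chi)$.

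Fix $\nu\in(-a,a)$, and set $\omega=\sqrt{a^2-\nu^2}$ and $G=(-\Delta+\omega^2)^{-1}$.

\begin{Lem}\label{resolvent}
For all $w\in L^{3/2}(\R^3,\C^4)$,
\[
 \big(w,(D_a+\nu)^{-1}w\big)_2\le\Sigma^{-1}|w|_{3/2}^2+\big(w,(a\beta-\nu)Gw\big)_2 .
\]
\end{Lem}

\begin{proof}
Since $L^{3/2}\subset E^*$, we may assume $w\in C_c^\infty$. The operator $D^{-1}$ is convolution with $k(x)=i\alpha\cdot x/(4\pi|x|^3)$. For $T=|w|^{1/2}$ the operator $T^{1/2}D^{-1}T^{1/2}$ is compact and self-adjoint in $L^2$. If $z$ is an eigenfunction with eigenvalue $\tau\ne0$, then $\psi=D^{-1}T^{1/2}z\in L^3$ is nonzero and solves $D\psi=\tau^{-1}T\psi$. Hence the norm of the operator is at most $|T|_3/\Sigma$. Testing with $|w|^{-1/4}w$ gives
\[
 (w,D^{-1}w)_2\le\Sigma^{-1}|w|_{3/2}^2 .
\]
Now $(D_a+\nu)^{-1}=DG+(a\beta-\nu)G$, and $DG$ has the kernel $k(x)(1+\omega|x|)e^{-\omega|x|}$. The scalar factor equals $1$ at the origin, and its Fourier transform is a positive multiple of $(|\xi|^2+\omega^2)^{-3}$. So it equals $\int e^{i\xi\cdot x}\,d\mu(\xi)$ for a probability measure $\mu$, and
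\[
 (w,DGw)_2=\int\big(e^{-i\xi\cdot x}w,\,D^{-1}(e^{-i\xi\cdot x}w)\big)_2\,d\mu(\xi)\le\Sigma^{-1}|w|_{3/2}^2 .\qedhere
\]
\end{proof}

\begin{Lem}\label{bubble}
Suppose that $F(s)\ge\frac k3s^3+\frac l2s^2$ for $s\ge s_0$, where $k>0$ and $l>\nu-a/2$. Then $\ga(\nu)<\Sigma^3/(6k^2)$.
\end{Lem}

\begin{proof}
There is $L>|l|$ such that
\begin{equation}\label{young}
 \frac12(t+l)s^2-F(s)\le\frac{t^3}{6k^2}\qquad\text{for }t\ge L,\ s\ge0 .
\end{equation}
Indeed, the left side is at most $\frac12ts^2-\frac k3s^3\le t^3/(6k^2)$ if $s\ge s_0$, and at most $\frac12(t+l)s_0^2$ otherwise.

Let $\psi_0$ be a unit vector with $\beta\psi_0=\psi_0$, and consider the Dirac bubble (see \cite{BMW})
\[
 \psi(x)=3(1+|x|^2)^{-3/2}(1+i\alpha\cdot x)\psi_0\in H^1 .
\]
One computes $|\psi|=3/(1+|x|^2)$, $D\psi=|\psi|\psi$ and $|\psi|_3^3=27\pi^2/4=\Sigma^3$. The upper and lower halves of $\psi$ have squared $L^2$-norms $9\pi^2/4$ and $27\pi^2/4$. Hence
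\begin{equation}\label{half}
 (\beta\psi,\psi)_2=-\frac12|\psi|_2^2 .
\end{equation}
Put $\psi_\mu=\mu^{-1}\psi(\cdot/\mu)$, $z_\mu=\psi_\mu/|\psi_\mu|_2$ and $T_\mu=(|\psi_\mu|+l)\one_{\{|\psi_\mu|\ge L\}}\ge0$. Then
\[
 g_\mu:=(D_a+\nu-T_\mu)z_\mu=(a\beta+\nu-l)z_\mu+(|\psi_\mu|+l)\one_{\{|\psi_\mu|<L\}}z_\mu .
\]
Let $\mu\to0$. Scaling shows that $\|z_\mu\|\to\infty$, that $z_\mu\to0$ in $E^*=H^{-1/2}$, and that
\[
 \int_{\{|\psi_\mu|<L\}}|z_\mu|^2=\int_{\{|\psi|<L\mu\}}|z_1|^2\to0 .
\]
Thus $g_\mu\to0$ in $E^*$, and by \eqref{half} we have $(g_\mu,z_\mu)_2\to\nu-l-a/2<0$. So for small $\mu$ the form $q(u)=Q_\nu(u)-\int T_\mu|u|^2$ satisfies
\[
 q(tz_\mu+w)\le t^2(g_\mu,z_\mu)_2+2|t|\,\|g_\mu\|_{E^*}\|w\|-c_0\|w\|^2\le0
\]
for all $t\in\R$ and $w\in E^-$. Also $z_\mu^+\ne0$, since otherwise $q(z_\mu)\le-c_0\|z_\mu\|^2$, whereas $q(z_\mu)=(g_\mu,z_\mu)_2$ stays bounded. For $u\in E(z_\mu^+)$ we now get from \eqref{young}
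\[
 \Phi_\nu(u)=\frac12q(u)+\int\Big(\frac12T_\mu|u|^2-F(|u|)\Big)
 \le\frac1{6k^2}\int_{\{|\psi_\mu|\ge L\}}|\psi_\mu|^3<\frac{\Sigma^3}{6k^2}.\qedhere
\]
\end{proof}

If $\ka>0$, the lemma applies with every $k<\ka$. Under $(f3)$ it applies to $\nu=\nu_0$ with $k=\ka$. Therefore
\begin{equation}\label{below}
 \ga(\nu)\le\ga_*\quad\text{for all }\nu,\qquad\text{and}\qquad\ga(\nu_0)<\ga_*\quad\text{if $(f3)$ holds}.
\end{equation}

\begin{Prop}\label{compact}
If $\ga(\nu)<\ga_*$, then the set of minimizers of $\Psi_\nu$ on $\cS$ is nonempty and compact up to translations.
\end{Prop}

\begin{proof}
By Ekeland's principle it suffices to show that a sequence $v_n\in\cS$ with $\Psi_\nu(v_n)\to\ga(\nu)$ and $\Psi_\nu'(v_n)\to0$ has a subsequence that converges after translations. Put $u_n=\fm_\nu(v_n)$. By Theorem~\ref{red}, $\|u_n\|\ge c>0$, $\Phi_\nu'(u_n)\to0$, and
\[
 \int\cH(|u_n|)=\Phi_\nu(u_n)\to\ga(\nu),\qquad\text{where }\cH(s)=\frac12f(s)s^2-F(s).
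\]
We have $\cH(s)>0$ for $s>0$, and $\cH(s)/s^3\to\ka/6$ as $s\to\infty$. Hence
\begin{equation}\label{H}
 \ka s^3\le C\big(\cH(s)+s^{5/2}\big).
\end{equation}

\textbf{Step 1.} \emph{$(u_n)$ is bounded.}
Suppose that $\|u_n\|\to\infty$, and put $z_n=u_n/\|u_n\|$. Since $\Phi_\nu(u_n)\ge0$, we have $\|z_n^+\|\ge c>0$ and $\int F(|u_n|)\le C\|u_n\|^2$. By Fatou's lemma the last bound forces $(z_n)$ to be vanishing. Together with \eqref{H} this gives $|z_n|_{5/2}+\ka|z_n|_3\to0$, and the same then holds for $z_n^+$. By \eqref{growth}, $\int F(t|z_n^+|)\to0$ for every $t>0$. So $\Phi_\nu(u_n)\ge\Phi_\nu(tz_n^+)\ge\frac12c_0c^2t^2+o(1)$, which is impossible for large $t$.

\textbf{Step 2.} \emph{$(u_n)$ is not vanishing.}
Suppose it is, and put $w_n=\ka|u_n|u_n$. By \eqref{growth}, $f(|u_n|)u_n-w_n\to0$ in $E^*$, so $u_n-(D_a+\nu)^{-1}w_n\to0$ in $E$. Thus $\ka>0$ and $\liminf|u_n|_3>0$. The kernel of $G$ lies in $L^2$ and $w_n\to0$ in $L^{4/3}$. Hence Young's inequality and Lemma~\ref{resolvent} give
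\[
 \ka|u_n|_3^3=(w_n,u_n)_2\le\Sigma^{-1}\ka^2|u_n|_3^4+o(1).
\]
So $\liminf\ka|u_n|_3\ge\Sigma$. By \eqref{growth} again, $\ga(\nu)=\lim\frac\ka6|u_n|_3^3\ge\ga_*$, a contradiction.

\textbf{Step 3.} \emph{Convergence.}
After translations, and along a subsequence, $u_n\to u\ne0$ weakly and a.e. Since $\Phi_\nu'(u)=0$, we have $\int\cH(|u|)=\Phi_\nu(u)\ge\ga(\nu)$. With Fatou's lemma this yields $\cH(|u_n|)\to\cH(|u|)$ in $L^1$. It follows that $u_n(\cdot+x_n)\weakto0$ whenever $|x_n|\to\infty$, so $r_n=u_n-u$ is vanishing. Hence $u_n\to u$ in $L^{5/2}$. If $\ka>0$, then $u_n\to u$ in $L^3$ as well, by \eqref{H}. Now \eqref{coerc} and \eqref{growth} give, for every $\tau>0$,
\[
 c_0\|r_n\|^2\le\int f(|u_n|)|u_n||\tilde r_n|+o(1)
 \le C\tau+\int\big(C_\tau|u_n|^{3/2}+\ka|u_n|^2\big)|\tilde r_n|+o(1).
\]
The last integral tends to $0$ because $|\tilde r_n|\weakto0$ in $L^{5/2}$ and in $L^3$. So $u_n\to u$ in $E$, and $v_n=u_n^+/\|u_n^+\|$ converges.
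\end{proof}

We turn to nonexistence.

\begin{Prop}\label{pure}
Let $f(s)=\ka s$. If \eqref{limit} has a solution $u\in E\setminus\{0\}$ with $\Phi_\nu(u)\le\ga_*$, then $\nu<a/2$.
\end{Prop}

\begin{proof}
Since $\Phi_\nu(u)=\frac\ka6|u|_3^3$, the energy bound means $\ka|u|_3\le\Sigma$. Split $u=(\phi,\chi)$ and $w=\ka|u|u=(w_1,w_2)$ into upper and lower halves, and put $I_j=(w_j,Gw_j)_2$.

We begin with the Pohozaev identity. For $u_\mu=\mu^{-1}u(\cdot/\mu)$, scaling gives
\[
 \Phi_\nu(u_\mu)-\Phi_\nu(u)=\frac{\mu-1}2\big((a\beta+\nu)u,u\big)_2 .
\]
By Lemma~\ref{reg} and the equation, $u$ and $x_ju$ lie in $H^1$. Hence
\[
 \|u_\mu-u\|^2\le|u_\mu-u|_2\,|D_a(u_\mu-u)|_2=o(|\mu-1|)\qquad\text{as }\mu\to1.
\]
Since $u$ is a critical point of the $C^2$-functional $\Phi_\nu$, it follows that
\begin{equation}\label{poho}
 (a+\nu)|\phi|_2^2=(a-\nu)|\chi|_2^2 .
\end{equation}
In particular $\phi\ne0$, and so $w_1\ne0$.

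In Fourier variables the equation reads
\[
 \hat w_1=(\sigma\cdot\xi)\hat\chi+(a+\nu)\hat\phi,\qquad \hat w_2=(\sigma\cdot\xi)\hat\phi-(a-\nu)\hat\chi .
\]
The mixed terms cancel in the combination
\[
 (a-\nu)|\hat w_1|^2+(a+\nu)|\hat w_2|^2=(|\xi|^2+\omega^2)\big((a+\nu)|\hat\phi|^2+(a-\nu)|\hat\chi|^2\big).
\]
We divide by $|\xi|^2+\omega^2$, integrate, and use \eqref{poho} to obtain
\begin{equation}\label{sum}
 (a-\nu)I_1+(a+\nu)I_2=2(a+\nu)|\phi|_2^2 .
\end{equation}
On the other hand $u=(D_a+\nu)^{-1}w$, so Lemma~\ref{resolvent} gives
\begin{equation}\label{diff}
 (a-\nu)I_1-(a+\nu)I_2\ge\ka|u|_3^3-\Sigma^{-1}\ka^2|u|_3^4\ge0 .
\end{equation}
Adding \eqref{sum} and \eqref{diff} yields $(a-\nu)I_1\ge(a+\nu)|\phi|_2^2$. Finally, by the dual form of the Sobolev inequality and by H\"older's inequality,
\[
 I_1<\big(w_1,(-\Delta)^{-1}w_1\big)_2\le S^{-1}|w_1|_{6/5}^2\le S^{-1}\ka^2|u|_3^2|\phi|_2^2\le3|\phi|_2^2 .
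\]
Thus $a+\nu<3(a-\nu)$, that is, $\nu<a/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharp}]
We have $\ka>0$ because $f$ is unbounded. Let $\Psi^*$ be the reduced functional for the nonlinearity $\ka s$ and the potential $a/2$. The hypothesis gives $\Psi_\nu\ge\Psi^*$. Suppose that $\Psi^*(v)\le\ga_*$ for some $v\in\cS$. Then $\inf_\cS\Psi^*$ is attained, either at $v$ or by Proposition~\ref{compact}. This contradicts Proposition~\ref{pure}. Hence $\Psi_\nu>\ga_*$ on $\cS$. By \eqref{below}, $\ga(\nu)=\ga_*$, and this infimum is not attained.
\end{proof}

\section{The localized problem}\label{sec:local}

We now assume all hypotheses of Theorem~\ref{main}. Put $V_\eps(x)=V(\eps x)$ and
\[
 J_\eps=\Psi_{V_\eps},\qquad y_\eps(v)=\eps\,b(v),\qquad \ga_0=\ga(\nu_0).
\]
If $v$ is a critical point of $J_\eps$, then $\fm_{V_\eps}(v)(\cdot/\eps)$ solves \eqref{nd}.

Let $\cG$ be the set of minimizers of $\Psi_{\nu_0}$ on $\cS$. By \eqref{below} and Proposition~\ref{compact}, it consists of the translates of the nonempty compact set $\cG_0=\{v\in\cG:b(v)=0\}$. By Lemma~\ref{reg}, $\cG_0\subset H^1$. For $v\in\cG_0$ the derivatives $\partial_jv$ lie in the $L^2$-closure of $E^+$, so \eqref{bder} shows that $b'(v):E^+\to\R^3$ is onto.

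By Theorem~\ref{red} and Lemma~\ref{bary} we can therefore fix $\delta\in(0,\frac14)$ and $C,R>0$ with the following property. If $v^0\in\cG_0$, $v\in E^+$, $\|v-v^0\|\le2\delta$ and $d(W,\nu_0)\le2\delta$, then
\begin{gather}
 \|\fm_W(v)-\fm_{\nu_0}(v^0)\|\le\rho/2,\qquad 4\delta\,t_W(v)\le\rho,\label{d1}\\
 |b(v)|\le1,\qquad |b'(v)[\va]|\le C|\va|_{L^2(B(0,R))},\qquad |\Lambda|\le C\|\Lambda\cdot b'(v)\|_{(E^+)^*}\label{d2}
\end{gather}
for all $\va\in E^+$ and $\Lambda\in\R^3$. Here $\rho$ is the constant of Lemma~\ref{small}.

Since $K$ is essential, we can next fix an open set $O$ with $K\subset O\Subset\Omega$ such that $|V-\nu_0|\le\delta$ on $\overline O$ and no compact neighborhood $A\subset O$ of $K$ has property $(D)$. For $\sigma>0$ we consider the closed set
\[
 \cA_{\eps,\sigma}=\big\{v\in\cS:\ \dist(v,\cG)\le\delta,\ y_\eps(v)\in\overline O,\ V(y_\eps(v))\ge\nu_0-\sigma,\ J_\eps(v)\le\ga_0+\sigma\big\}.
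\]
We always take $\eps$ so small that $d(V_\eps(\cdot+x),\nu_0)\le2\delta$ whenever $\dist(\eps x,\overline O)\le\eps$.

Let $v_n\in\cA_{\eps_n,\sigma_n}$, where $\eps_n$ either tends to $0$ or is constant. After passing to a subsequence, there are $x_n\in\R^3$ and $v^0\in\cG_0$ such that
\begin{equation}\label{center}
 \bar v_n:=v_n(\cdot+x_n)\quad\text{satisfies}\quad\|\bar v_n-v^0\|\le2\delta,\qquad\text{and}\qquad y_{\eps_n}(v_n)\to y\in\overline O .
\end{equation}
Then $|b(v_n)-x_n|\le1$. With $W_n=V_{\eps_n}(\cdot+x_n)$ we have $J_{\eps_n}(v_n)=\Psi_{W_n}(\bar v_n)$, and \eqref{d1}, \eqref{d2} apply to $W_n$ and $\bar v_n$. If $\eps_n\to0$, then $\eps_nx_n\to y$ and $W_n\to V(y)$ in $\cW$. If $\eps_n$ is constant, we may assume that $(x_n)$ converges, and then $(W_n)$ converges in $\cW$. We keep this notation in the next two lemmas.

\begin{Lem}\label{barrier}
If $\eps_n\to0$ and $\sigma_n\to0$, then $V(y)=\nu_0$, and a subsequence of $(\bar v_n)$ converges to an element of $\cG$.
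\end{Lem}

\begin{proof}
We may assume $\bar v_n\weakto v$, where $\|v-v^0\|\le2\delta$. Put $u=\fm_{\nu_0}(v)$ and $r_n=t_{\nu_0}(v)(\bar v_n-v)$. Then $u+r_n\in E(\bar v_n)$, and $\|r_n\|\le\rho$ by \eqref{d1}. Lemma~\ref{small}~b) gives
\[
 \ga_0+\sigma_n\ge\Phi_{W_n}(u+r_n)\ge\Psi_{\nu_0}(v)+\frac{V(y)-\nu_0}2|u|_2^2+\frac{c_0}4\|r_n\|^2+o(1).
\]
Since $\Psi_{\nu_0}(v)\ge\ga_0$ and $V(y)\ge\nu_0$, both inequalities are equalities and $r_n\to0$.
\end{proof}

\begin{Lem}\label{PS}
If $J_{\eps_n}'(v_n)-\Lambda_n\cdot b'(v_n)\to0$ in $(E^+)^*$ for some $\Lambda_n\in\R^3$, then $(\Lambda_n)$ is bounded and $(\bar v_n)$ has a convergent subsequence.
\end{Lem}

\begin{proof}
By \eqref{d1} the points $u_n=\fm_{W_n}(\bar v_n)$ lie in a ball of radius $\rho/2$. So $\Psi_{W_n}'(\bar v_n)$ is bounded, and $(\Lambda_n)$ is bounded by \eqref{d2}. We may assume $r_n=u_n-u\weakto0$ for some $u$ in that ball, so that $\|r_n\|\le\rho$. By Theorem~\ref{red} and \eqref{d2},
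\[
 \|u_n^+\|\,\Phi_{W_n}'(u_n)[\tilde r_n]=\Psi_{W_n}'(\bar v_n)[r_n^+]=\Lambda_n\cdot b'(\bar v_n)[r_n^+]+o(1)\to0 .
\]
Lemma~\ref{small}~a) gives $r_n\to0$. Hence $\bar v_n=u_n^+/\|u_n^+\|$ converges.
\end{proof}

\section{The deformation scheme}\label{sec:def}

The energy can be lowered without moving the barycenter, except at points where $J_\eps'=\Lambda\cdot b'$ for some $\Lambda$. The following proposition identifies $\Lambda$ at such points. It uses only $(V0)$, $V\in C^1(\Omega)$, $(f1)$ and $(f2)$, and is proved in the next section.

\begin{Prop}\label{key}
Let $\eps_n\to0$, $\eps_nx_n\to y\in\Omega$ and $W_n=V_{\eps_n}(\cdot+x_n)$. Suppose that $u_n\to u$ in $E$ with $u^+\ne0$, and that
\begin{equation}\label{lagr}
 \Phi_{W_n}'(u_n)[\va]=\Lambda_n\cdot b'(u_n^+)[\va^+]\qquad\text{for all }\va\in E,
\end{equation}
where $(\Lambda_n)$ is bounded in $\R^3$. Then $\Lambda_n/\eps_n\to\frac12|u|_2^2\,\nabla V(y)$.
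\end{Prop}

\begin{Thm}\label{exist}
For every $\sigma>0$ there is $\eps_\sigma>0$ such that $J_\eps$ has a critical point in $\cA_{\eps,\sigma}$ for $0<\eps<\eps_\sigma$.
\end{Thm}

\begin{proof}
\textbf{Step 1.} \emph{Choice of constants.}
Take an open set $O'$ with $K\subset O'\Subset O$, and let $d_0=\dist(O',\partial O)$. By the definition of $K$ there are $c_1,\eta_0>0$ with $4\eta_0<c_1d_0$ such that
\[
 |\nabla V|\ge c_1\quad\text{on}\quad\Gamma_1=\{y\in\overline O\setminus O':|V(y)-\nu_0|\le\eta_0\}.
\]
The sets $\cA_{\eps,\sigma}$ increase with $\sigma$. By Lemma~\ref{barrier} we may thus assume that $\sigma\le\eta_0$ is so small that, for all small $\eps$,
\begin{equation}\label{inside}
 \dist(v,\cG)<\delta\quad\text{and}\quad|V(y_\eps(v))-\nu_0|\le\eta_0\qquad\text{for }v\in\cA_{\eps,\sigma}.
\end{equation}
Fix $v^0\in\cG_0$ and a compact neighborhood $A\subset O'$ of $K$ with $\Psi_{V(y)}(v^0)<\ga_0+\sigma$ for $y\in A$. Put $p_\eps(y)=v^0(\cdot-y/\eps)$. Then $y_\eps(p_\eps(y))=y$. By Theorem~\ref{red}~b), $J_\eps\circ p_\eps\le\ga_0+\sigma$ on $A$ for small $\eps$.

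By the choice of $O$ there is a compact set $A_0\subset A\cap\{V<\nu_0\}$ for which no homotopy as in $(D)$ exists. Choose $\eta\in(0,\sigma)$ such that $\nu_0-\eta$ is a regular value of $V|_\Omega$ and $V\le\nu_0-\eta$ on $A_0$. Then $\nabla V\ne0$ on the compact set
\[
 \Gamma=\Gamma_1\cup\{y\in\overline O:V(y)=\nu_0-\eta\}.
\]
We claim that for all small $\eps$
\begin{equation}\label{sign}
 v\in\cA_{\eps,\sigma},\quad y_\eps(v)\in\Gamma,\quad J_\eps'(v)=\Lambda\cdot b'(v)\qquad\Longrightarrow\qquad\Lambda\cdot\nabla V(y_\eps(v))>0 .
\end{equation}
Suppose that $v_n$, $\Lambda_n$ violate this with $\eps_n\to0$. By Lemma~\ref{PS}, along a subsequence $(\Lambda_n)$ is bounded and $u_n=\fm_{W_n}(\bar v_n)$ converges to some $u$ with $u^+\ne0$. Theorem~\ref{red} and the homogeneity of $b$ give \eqref{lagr}. By Proposition~\ref{key},
\[
 \eps_n^{-1}\Lambda_n\cdot\nabla V(y_{\eps_n}(v_n))\to\frac12|u|_2^2|\nabla V(y)|^2 .
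\]
The limit is positive because $y\in\Gamma$, a contradiction.

Now fix $\eps$ so small that all of the above holds. Suppose that $\cA=\cA_{\eps,\sigma}$ contains no critical point of $J_\eps$. We shall construct a homotopy as in $(D)$.

\textbf{Step 2.} \emph{A vector field.}
Let $v\in\cA$ and $y=y_\eps(v)$. Call $z\in E^+$ \emph{admissible at} $v$ if $\|z\|<1$ and, in case $y\in\Gamma$,
\[
 \nabla V(y)\cdot b'(v)[z]>\frac12|\nabla V(y)|\,\big|b'(v)[z]\big| .
\]
The admissible vectors form a convex set. Since $b'(v)$ is onto, the closure of this set contains the unit ball of $E^+\cap\ker b'(v)$. A vector that is admissible at $v$ is admissible at nearby points of $\cA$. Hence
\[
 \theta(v)=\sup\{J_\eps'(v)[z]:z\text{ is admissible at }v\}
\]
is lower semicontinuous on $\cA$, and
\begin{equation}\label{theta}
 \theta(v)\ge\min_{\Lambda\in\R^3}\|J_\eps'(v)-\Lambda\cdot b'(v)\|_{(E^+)^*}.
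\end{equation}

We have $\theta(v)>0$. This is clear if $y\notin\Gamma$ or if the right side of \eqref{theta} is positive. In the remaining case it follows from \eqref{sign}, on taking $z$ such that $b'(v)[z]$ is a small positive multiple of $\nabla V(y)$. By \eqref{theta} and Lemma~\ref{PS}, a sequence with $\theta(v_n)\to0$ would have a limit point in $\cA$. Therefore $\inf_\cA\theta>\theta_0$ for some $\theta_0>0$.

A partition of unity now gives a locally Lipschitz map $z:\cS\to E^+$ with $\|z\|\le1$ such that, for $v\in\cA$, the vector $z(v)$ is admissible and $J_\eps'(v)[z(v)]>\theta_0$. Let $\va^t$ be the global flow on $\cS$ of
\[
 \dot v=-z(v)+\langle z(v),v\rangle v .
\]
Consider an orbit $v(t)$ and put $y(t)=y_\eps(v(t))$. Since $J_\eps$ and $b$ are homogeneous of degree $0$, at all times with $v(t)\in\cA$ we have
\begin{equation}\label{flow}
 \frac d{dt}J_\eps(v)<-\theta_0,\qquad\text{and}\qquad\frac d{dt}V(y)<-\frac12|\nabla V(y)|\,|\dot y|\quad\text{if }y\in\Gamma .
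\end{equation}

\textbf{Step 3.} \emph{The homotopy.}
Let $x\in A$ with $V(x)\ge\nu_0-\eta$. The orbit $v(t)=\va^t(p_\eps(x))$ starts in $\cA$. Since $J_\eps>0$, it must leave $\cA$. Until then $y(t)$ cannot reach $\partial O$. Indeed, by \eqref{inside} it would have to travel a distance at least $d_0$ inside $\Gamma_1$, and by \eqref{flow} the value of $V$ would drop there by at least $c_1d_0/2>2\eta_0$.

In view of \eqref{inside} and \eqref{flow}, the orbit can therefore leave $\cA$ only where $V(y(t))=\nu_0-\sigma$. Before that there is a first time $T(x)\ge0$ at which $V(y(t))=\nu_0-\eta$. By \eqref{flow} this level is crossed transversally, so $T$ is continuous. We extend $T$ continuously to $A$ by setting $T=0$ where $V\le\nu_0-\eta$. Then
\[
 h_s(x)=y_\eps\big(\va^{sT(x)}(p_\eps(x))\big)
\]
defines a homotopy $A\to O$ that starts at the identity, fixes $A_0$, and satisfies $V\circ h_1\le\nu_0-\eta$. This contradicts the choice of $A_0$.
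\end{proof}

\section{Proof of Proposition \ref{key}}\label{sec:key}

Let $k_n\in(L^2)^3$ represent the map $\va\mapsto b'(u_n^+)[\va^+]$. Since $b$ is $C^1$ on $L^2\setminus\{0\}$, the sequence $(k_n)$ converges in $(L^2)^3$. Equation \eqref{lagr} reads
\begin{equation}\label{eqn}
 Du_n+a\beta u_n+W_nu_n-f(|u_n|)u_n=\Lambda_n\cdot k_n .
\end{equation}
By Lemma~\ref{reg}, $(u_n)$ is bounded in $H^1$, so all terms in \eqref{eqn} lie in $L^2$.

Choose a real $\zeta\in C_c^\infty(\R^3)$ with $\zeta=1$ near $0$ and $y+\operatorname{supp}\zeta\subset\Omega$, and put $\zeta_n=\zeta(\eps_n\,\cdot)$. For large $n$ the function $W_n$ is $C^1$ near the support of $\zeta_n$. We have $|\nabla\zeta_n|\le C\eps_n$, the support of $\nabla\zeta_n$ moves to infinity, and $(u_n)$ converges in $L^2\cap L^3$. Therefore
\begin{equation}\label{err}
 \int|\nabla\zeta_n|\big(|u_n||\nabla u_n|+|u_n|^2+|u_n|^3\big)=o(\eps_n).
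\end{equation}

We multiply \eqref{eqn} by $\zeta_n\partial_ju_n$. For $z\in C_c^\infty$, and by density for $z\in H^1$, two integrations by parts give
\[
 2(Dz,\zeta_n\partial_jz)_2=-\big(Dz,(\partial_j\zeta_n)z\big)_2+\big(\partial_jz,i(\alpha\cdot\nabla\zeta_n)z\big)_2 .
\]
So the first term of \eqref{eqn} contributes $o(\eps_n)$ by \eqref{err}. The other terms on the left contribute
\[
 -\frac12\int\zeta_n\,\partial_jW_n\,|u_n|^2-\frac12\big((a\beta+W_n)u_n,(\partial_j\zeta_n)u_n\big)_2+\int\partial_j\zeta_n\,F(|u_n|).
\]
By \eqref{err} and dominated convergence this equals $-\frac12\eps_n\partial_jV(y)|u|_2^2+o(\eps_n)$. On the right, \eqref{bder} gives
\[
 (k_n,\zeta_n\partial_ju_n)_2=b'(u_n^+)[\partial_ju_n^+]-\big((1-\zeta_n)k_n,\partial_ju_n\big)_2=-e_j+o(1).
\]
Taking $j=1,2,3$ we obtain
\[
 \Lambda_n+o(|\Lambda_n|)=\frac{\eps_n}2|u|_2^2\,\nabla V(y)+o(\eps_n),
\]
which proves the proposition.\qed

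\section{Profile of the solutions}\label{sec:profile}

\begin{proof}[Proof of Theorem~\ref{main}]
By Theorem~\ref{exist} we can choose, for all small $\eps$, a critical point $v_\eps\in\cA_{\eps,\sigma(\eps)}$ of $J_\eps$, where $\sigma(\eps)\to0$. Put $z_\eps=\fm_{V_\eps}(v_\eps)$ and $u_\eps=z_\eps(\cdot/\eps)$. By Lemma~\ref{reg}, $u_\eps$ is a continuous $H^1$-solution of \eqref{nd} that tends to $0$ at infinity. Let $x_\eps$ be a maximum point of $|u_\eps|$, and fix $c\in(0,a-a_0)$.

Let $\eps_n\to0$. By Lemma~\ref{barrier} and Theorem~\ref{red}~b), along a subsequence there are $x_n\in\R^3$ and a ground state $U$ for $\nu_0$ with
\[
 z_{\eps_n}(\cdot+x_n)\to U\ \text{ in }E,\qquad \eps_nx_n\to y\in\overline O,\qquad V(y)=\nu_0 .
\]
Proposition~\ref{key} with $\Lambda_n=0$ gives $\nabla V(y)=0$, so $y\in K$. By Lemma~\ref{reg} the convergence is uniform, and $|z_{\eps_n}(x+x_n)|\le Ce^{-c|x|}$. Since $U\ne0$, the sequence $x_{\eps_n}/\eps_n-x_n$ is bounded, and we may assume that it converges to some $\xi$. Then $x_{\eps_n}\to y$, and $u_{\eps_n}(x_{\eps_n}+\eps_n\,\cdot)$ converges to the ground state $U(\cdot+\xi)$, uniformly and in $E$. Moreover
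\[
 \sup_n\,\sup_{x\in\R^3}\,e^{c|x|}\,|u_{\eps_n}(x_{\eps_n}+\eps_nx)|<\infty .
\]
As every sequence $\eps_n\to0$ has such a subsequence, $(i)$ and $(ii)$ follow.
\end{proof}

\appendix
\section{Appendix}

We prove Proposition~\ref{examples}. The following consequence of $(D)$ is used twice.
\begin{itemize}
\item[$(*)$] Let $A\subset O$ have property $(D)$. Then every compact set $L\subset\inte A\cup\{V<\nu_0\}$ can be deformed inside $L\cup O$ into $\{V<\nu_0\}$, while a given compact subset of $L\cap\{V<\nu_0\}$ stays fixed.
\end{itemize}
To see this, let $A_0$ consist of $L\cap\partial A$ and the part of the given set in $A$, and extend $h_s|_{L\cap A}$ to $L$ by the identity.

\medskip
a) Take $O=\Omega$. If $V\ge\nu_0$ in $\Omega$, then $(D)$ clearly fails. If $V<\nu_0$ in $\Omega\setminus K$, take $A_0=\partial A$. By degree theory $h_1(A)$ would contain $\inte A\supset K$, which is impossible.

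b) By a) we may assume $X\neq\{0\}$. Let $O$ be a ball around $0$ with $V<\nu_0$ on $O\cap X\setminus\{0\}$ and $V\ge\nu_0$ on $O\cap X^\perp$. Let $B\subset A$ be a closed ball of $X$ around $0$, and let $A_0$ be its boundary in $X$. By degree theory $h_1(B)$ would meet $X^\perp$, which is impossible.

c) Suppose that $A\subset O$ has property $(D)$. Near the level $\nu_0$ there is a pseudo-gradient field of $V$ tangent to $\partial O$. The usual deformation lemma therefore gives a competitor $\va$ with $\va(B)\subset\inte A\cup\{V<\nu_0\}$. By $(*)$ there is then a competitor with $\max_BV\circ\va<\nu_0$, a contradiction.

d) We normalize $K=\{0\}$ and $\nu_0=0$, and suppose that $K$ is inessential. Given $\delta>0$, let $B$ be a small ball around $0$ such that $|\nabla V|\le\delta$ on $B$ and $0$ is the only critical point in $\overline B$. We construct a $C^1$-function $\tilde V$ that equals $V$ outside a compact subset of $B$ and satisfies $0<|\nabla\tilde V|\le4\delta$ in $B$. This shows that $0$ is not stable.

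\textbf{Step 1.} \emph{Cylindrical neighborhoods.}
We recall a standard construction; compare \cite{GM}. Let $Y$ be a smooth unit vector field on $B\setminus\{0\}$ with $Y\cdot\nabla V>\frac12|\nabla V|$. Along an orbit that crosses a given spherical shell around $0$, the value of $V$ changes by a definite amount. Hence, for small $\eta>0$, an orbit in $\{|V|\le\eta\}$ that meets $\frac14B$ stays in $\frac12B$. In each direction it either reaches one of the levels $\pm\eta$ or tends to $0$.

Let $K^\pm$ be the compact set of points of the $C^1$-surface $M^\pm=B\cap\{V=\pm\eta\}$ whose orbits tend to $0$. Let $\Delta$ be a small neighborhood of $K^-$ in $M^-$ which is a compact surface, possibly with boundary, and let $0<\tau\le\eta$. Let $N(\Delta,\tau)$ consist of $0$ and of the points with $|V|\le\tau$ on the orbits through $\Delta\cup K^+$.

By continuous dependence of the orbits, these sets are compact neighborhoods of $0$. They form a neighborhood basis, since their intersection is $\{0\}$. Each is a $3$-manifold with corners. Its boundary consists of a copy of $\Delta$ at level $-\tau$ (the bottom), a union of orbits $\partial\Delta\times[-\tau,\tau]$ (the side), and a compact surface at level $\tau$ (the top). The orbits identify $N(\Delta,\tau)\cap\{V<0\}$ with $\Delta\times[-\tau,0)$.

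\textbf{Step 2.} \emph{$\Delta$ can be chosen to be a disc.}
Take $O=N(\Delta,\eta)$ and a closed ball $A\subset O$ around $0$ with property $(D)$. Then $O\cap\{V<0\}\ne\emptyset$ for every choice of $\Delta$, so $K^-\ne\emptyset$. Choose $\Delta'\subset\inte\Delta$ and $\tau$ with $N(\Delta',\tau)\subset A$, and let $A_0$ be the bottom of $N(\Delta',\tau)$. Contract $A_0$ in $A$, apply $h_1$, and project along the orbits. This shows that the inclusion $\Delta'\to\Delta$ is null-homotopic.

So $\Delta'$ lies in one component of $\Delta$, has no closed component, and each of its boundary circles bounds a disc in $\Delta$. Filling in holes and joining the resulting discs by bands, we obtain a closed disc in $\inte\Delta$ that contains $\Delta'$. From now on $\Delta$ denotes this disc.

\textbf{Step 3.} \emph{Removal of the critical point.}
Let $N=N(\Delta,\tau)$, and take $A\subset O=N$ with property $(D)$. Moving down the orbits, with speed tending to zero at $0$ and at the bottom, deforms $N$ into a compact subset of $\inte A\cup\{V<0\}$. By $(*)$, $N$ can be deformed in itself into the contractible set $\Delta\times[-\tau,0)$. Hence $N$ is contractible. By Lefschetz duality $\partial N$ is a $2$-sphere, so the top of $N$ is a disc.

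Choose a diffeomorphism from $\Delta$ onto the top that is given by the orbits near $\partial\Delta$. Together with the orbits it defines a $C^1$-diffeomorphism $\Theta$ from a neighborhood of the boundary in $\Delta\times[-\tau,\tau]$ onto a neighborhood of the boundary in $N$, with $V(\Theta(x,t))=t$.

A smoothly embedded sphere in $\R^3$ bounds a smooth ball (Alexander's theorem; see \cite[Theorem~1.1]{Ha}), and every diffeomorphism of $S^2$ extends to the ball \cite{Sm}. The $C^1$-versions follow by smoothing. Apply these facts to the image under $\Theta$ of a smooth sphere parallel and close to the boundary of the cylinder. By uniqueness of collars, $\Theta$ then agrees near the boundary with a $C^1$-diffeomorphism $\Theta_1:\Delta\times[-\tau,\tau]\to N$.

Define $V_1$ by $V_1(\Theta_1(x,t))=t$ on $N$ and $V_1=V$ elsewhere. This function is $C^1$, has no critical point in $B$, and satisfies $|V_1|\le\tau$ on $N$.

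\textbf{Step 4.} \emph{Making the gradient small.}
Let $\Delta_1\subset M^-$ be a slightly larger disc. Choose a $C^1$-function $\zeta:N(\Delta_1,\eta)\to[0,1]$ that is constant along orbits, equals $1$ on $N(\Delta,\eta)$, and vanishes near the side. Perform Step~3 with $\tau<\eta/2$ so small that $4\tau|\nabla\zeta|_\infty\le\delta$. Choose $g\in C^1(\R)$ with $0<g'\le3$ and $g(t)=t$ for $|t|\ge2\tau$, and with $g'$ so small on $[-\tau,\tau]$ that $g'(V_1)|\nabla V_1|\le\delta$ on $N$. Put
\[
 \tilde V=V+\zeta\,\big(g(V_1)-V\big)\quad\text{on }N(\Delta_1,\eta),\qquad\tilde V=V\quad\text{elsewhere}.
\]
On $N$ we have $\nabla\tilde V=g'(V_1)\nabla V_1$, so $0<|\nabla\tilde V|\le\delta$. On $N(\Delta_1,\eta)\setminus N$ we have $V_1=V$ and $|g(V)-V|\le4\tau$. Hence, on this set,
\[
 Y\cdot\nabla\tilde V=\big(1-\zeta+\zeta g'(V)\big)\,Y\cdot\nabla V>0,\qquad|\nabla\tilde V|\le3\delta+4\tau|\nabla\zeta|_\infty\le4\delta .
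\]
This completes the proof.\qed

\begin{thebibliography}{99}\small

\bibitem{BX} T. Bartsch, T. Xu, Strongly localized semiclassical states for nonlinear Dirac equations, Discrete Contin. Dyn. Syst. 41 (2021); arXiv:2006.07545.

\bibitem{BX2} T. Bartsch, T. Xu, A spinorial analogue of the Brezis--Nirenberg theorem involving the critical Sobolev exponent, J. Funct. Anal. 280 (2021); arXiv:1810.05548.

\bibitem{Bo} W. Borrelli, Symmetric solutions for a 2D critical Dirac equation, arXiv:2010.04630.

\bibitem{BMW} W. Borrelli, A. Malchiodi, R. Wu, Ground state Dirac bubbles and Killing spinors, Comm. Math. Phys. 383 (2021); arXiv:2003.03949.

\bibitem{BN} H. Brezis, L. Nirenberg, Positive solutions of nonlinear elliptic equations involving critical Sobolev exponents, Comm. Pure Appl. Math. 36 (1983).

\bibitem{BT} J. Byeon, K. Tanaka, Semi-classical standing waves for nonlinear Schr\"odinger equations at structurally stable critical points of the potential, J. Eur. Math. Soc. 15 (2013).

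\bibitem{CP} G. Cerami, D. Passaseo, The effect of concentrating potentials in some singularly perturbed problems, Calc. Var. Partial Differential Equations 17 (2003).

\bibitem{CG} S. Chen, T. Gou, Higher topological type semiclassical states for Sobolev critical Dirac equations with degenerate potential, arXiv:2111.06130.

\bibitem{CT} S. Cingolani, K. Tanaka, Semi-classical analysis around local maxima and saddle points for degenerate nonlinear Choquard equations, J. Geom. Anal. 33 (2023).

\bibitem{DPR} P. d'Avenia, A. Pomponio, D. Ruiz, Semiclassical states for the nonlinear Schr\"odinger equation on saddle points of the potential via variational methods, J. Funct. Anal. 262 (2012); arXiv:1107.5652.

\bibitem{DL} M. Degiovanni, S. Lancelotti, Perturbations of even nonsmooth functionals, Differential Integral Equations 8 (1995).

\bibitem{dPF} M. del Pino, P. Felmer, Semi-classical states of nonlinear Schr\"odinger equations: a variational reduction method, Math. Ann. 324 (2002).

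\bibitem{Ding} Y. Ding, Semi-classical ground states concentrating on the nonlinear potential for a Dirac equation, J. Differential Equations 249 (2010).

\bibitem{DLR} Y. Ding, C. Lee, B. Ruf, On semiclassical states of a nonlinear Dirac equation, Proc. Roy. Soc. Edinburgh Sect. A 143 (2013).

\bibitem{DR} Y. Ding, B. Ruf, Existence and concentration of semiclassical solutions for Dirac equations with critical nonlinearities, SIAM J. Math. Anal. 44 (2012).

\bibitem{DX} Y. Ding, T. Xu, Localized concentration of semi-classical states for nonlinear Dirac equations, Arch. Ration. Mech. Anal. 216 (2015); arXiv:1412.6643.

\bibitem{DGPV} J. Dolbeault, D. Gontier, F. Pizzichillo, H. Van Den Bosch, Keller and Lieb--Thirring estimates of the eigenvalues in the gap of Dirac operators, arXiv:2210.03091.

\bibitem{FW} A. Floer, A. Weinstein, Nonspreading wave packets for the cubic Schr\"odinger equation with a bounded potential, J. Funct. Anal. 69 (1986).

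\bibitem{FL1} R. L. Frank, M. Loss, Which magnetic fields support a zero mode?, J. Reine Angew. Math. 788 (2022).

\bibitem{FL2} R. L. Frank, M. Loss, A sharp criterion for zero modes of the Dirac equation, arXiv:2201.03610.

\bibitem{GM} D. Gromoll, W. Meyer, On differentiable functions with isolated critical points, Topology 8 (1969).

\bibitem{Ha} A. Hatcher, Notes on basic 3-manifold topology, lecture notes, Cornell University.

\bibitem{Is} T. Isobe, Nonlinear Dirac equations with critical nonlinearities on compact spin manifolds, J. Funct. Anal. 260 (2011).

\bibitem{Li} Y. Y. Li, On a singularly perturbed elliptic equation, Adv. Differential Equations 2 (1997).

\bibitem{Lions} P.-L. Lions, The concentration-compactness principle in the calculus of variations. The locally compact case, part 2, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 1 (1984).

\bibitem{Sm} S. Smale, Diffeomorphisms of the 2-sphere, Proc. Amer. Math. Soc. 10 (1959).

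\bibitem{SW} A. Szulkin, T. Weth, Ground state solutions for some indefinite variational problems, J. Funct. Anal. 257 (2009).

\bibitem{WZ} Z.-Q. Wang, X. Zhang, An infinite sequence of localized semiclassical bound states for nonlinear Dirac equations, Calc. Var. Partial Differential Equations 57 (2018).

\bibitem{Zh} C. Zhang, A new approach to solving singularly perturbed NLS at local potential maxima, arXiv:2404.11362.

\end{thebibliography}

\end{document}
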